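\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\M}{{\rm M}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\LP}{{\rm LP}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}

\title{\bfseries Tight Welfare Guarantees Under\\ $k$ Distinct Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider allocating indivisible goods among $n$ agents who have, between them, $k$ distinct subadditive valuations. The objective is the $p$-mean of the agents' values, which covers social, Nash, and egalitarian welfare. Barman and Sundaram (2020) gave a constant-factor approximation for $k=1$ and asked what can be achieved for a fixed number of valuations.

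We show that, in the demand oracle model, the answer is $\Theta(k)$ for every $p<0$. For each $p\in[-\infty,1]$, we give an $O(\min\{k,\sqrt n\})$-approximation algorithm whose expected running time is polynomial even when $k$ is part of the input. Conversely, for fixed $k\ge3$ and $p<0$, any constant ratio below $k-1$ requires exponentially many queries. For arbitrary subadditive valuations, our algorithm improves the $O(n)$ guarantee known for the whole range of $p$ to $O(\sqrt n)$. This is optimal up to a factor of $O(\sqrt{\log n})$ for every negative $p$.
\end{abstract}

\section{Introduction}

A standard way to judge an allocation of indivisible goods is to aggregate the agents' values into a single number. The generalized means $\M_p(x_1,\ldots,x_n)=(\frac1n\sum_i x_i^p)^{1/p}$, with $p\le1$, are the aggregators singled out by the classical axioms of collective welfare~\cite{Moulin}. They range from average social welfare ($p=1$), through Nash social welfare ($p=0$), to egalitarian welfare ($p=-\infty$). Maximizing the last of these is known as the Santa Claus problem.

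We study these objectives under subadditive valuations, accessed through demand queries. When all agents have the same valuation, Barman and Sundaram~\cite{BS20} obtain a $40$-approximation for every $p\le1$. When the valuations are arbitrary, the best ratio known to hold for every $p$ is $O(n)$~\cite{BBKS,CGM}. Between these extremes lie large populations that consist of a few \emph{types} of agents. Barman and Sundaram pose this case as a direction for future work.

The difficulty is that a single good may satisfy an agent of one type while being a small part of a large bundle for an agent of another type. Shrinking a large bundle by a constant factor costs only a constant factor in value. Taking away an agent's only good drives the welfare to zero whenever $p\le0$. It is therefore not clear that, even with two types, the approximation ratio can be independent of $n$.

\medskip
\noindent{\bf Our Results:} We determine how the approximation ratio depends on the number $k$ of types. For every $p\in[-\infty,1]$, we give a randomized $O(\min\{k,\sqrt n\})$-approximation algorithm that runs in expected polynomial time (Theorem~\ref{thm:main}). The hidden constant is absolute. We also prove that, for every $p<0$, a ratio of $(1-\varepsilon)(k-1)$ requires $\exp(\Omega(\varepsilon^2m/k^2))$ queries on instances with $m$ goods and $\Theta(m)$ agents (Theorem~\ref{thm:lower}). Thus, for every negative $p$, the optimal ratio is $\Theta(k)$ whenever $k=o(\sqrt{n/\log n})$. For larger $k$, our bounds are within a factor of $O(\sqrt{\log n})$ of each other.

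Two ideas drive the algorithm. The first removes the dependence on $p$. We solve a configuration LP in which the values of singletons are inflated. At an optimum, every other bundle in use has a small dual price, since otherwise one would rather buy half of it. Consequently, it suffices to round the LP so that every agent reaches a threshold and the goods not assigned as singletons have small total price. This one linear condition yields the guarantee for the $p$-mean, with a constant loss that stays bounded as $p\to0$ and as $p\to-\infty$.

The second idea removes the dependence on $n$. We summarize the needs of all the agents who receive singletons in a single knapsack constraint, which the LP exceeds by a factor of only $O(k)$. A moving-knife procedure, run among the types rather than the agents, then meets this constraint and separates the types at the same time. The factor $k$ is paid only once.

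Our constants are large, and for $k=1$ the guarantee of~\cite{BS20} is better. Also, our allocation depends on $p$, whereas theirs does not. This is unavoidable once $k\ge2$. Take $n$ goods, one additive agent who values each good at $1$, and $n-1$ agents who value every nonempty set at $1/n$. Any allocation with positive egalitarian welfare has total value below $2$, while the maximum total value is $n$.

\medskip
\noindent{\bf Related Work:} For arbitrary subadditive valuations, Barman et al.~\cite{BBKS} and Chaudhury et al.~\cite{CGM} obtain $O(n)$-approximations for all $p\le1$ using value queries. Demand queries give a $2$-approximation for social welfare~\cite{Feige} and a constant-factor approximation for Nash social welfare~\cite{DLRV}. In particular, our lower bound cannot extend to $p=0$. For egalitarian welfare under additive valuations, the configuration LP has integrality gap $\Omega(\sqrt n)$~\cite{BanSvi}, and it can be rounded with loss $\widetilde O(\sqrt n)$~\cite{AS,SS}. Ratios of $m^\varepsilon$ are known for additive and submodular valuations~\cite{CCK,BMR}.

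The closest work is that of Chen, Feng, Hu, Li, and Zhang~\cite{CFHLZ}. For subadditive valuations, they give $O(\sqrt n)$-approximations for egalitarian welfare and weighted Nash social welfare, together with an $\Omega(\sqrt{n/\log n})$ lower bound for algorithms that make polynomially many queries. So the $O(\sqrt n)$ bound at $p=-\infty$ is theirs. Used as a black box, it gives $O(n^{1/2+1/|p|})$ for finite $p<0$. The rounding in Section~\ref{sec:many} follows their scheme, and it is our LP analysis that makes it apply to every $p$. Our hard instance is a version of theirs in which many goods are hidden in each row, so that the number of rows can be constant. To our knowledge, no ratio depending only on $k$ was previously known for $p<0$ and $k\geq2$.

\section{Notation and Preliminaries}

An instance has goods $[m]$, agents $[n]$, and a given partition of the agents into $k$ types. The $n_t\ge1$ agents of type $t$ have the valuation $v_t:2^{[m]}\to\mathbb R_+$. We also write $v_i$ for the valuation of agent $i$. Each valuation $v$ is normalized ($v(\emptyset)=0$), monotone, and subadditive ($v(S\cup T)\le v(S)+v(T)$). For a vector $c\in\mathbb R^m$, write $c(S)=\sum_{g\in S}c_g$. A \emph{value query} returns $v(S)$. A \emph{demand query} with prices $c$ returns a set maximizing $v(S)-c(S)$. By setting prohibitive prices, we can confine a demand query to any subset of the goods.

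The $p$-mean welfare of an allocation $\A=(A_1,\ldots,A_n)$ is $\M_p(\A)=\M_p(v_1(A_1),\ldots,v_n(A_n))$, where the values are those of the respective agents. Here $\M_0$ is the geometric mean and $\M_{-\infty}$ is the minimum. The maximum $p$-mean welfare is denoted by $\OPT_p$. It suffices to construct disjoint sets $A_i$, since leftover goods can be assigned arbitrarily. Generalized means are homogeneous and nondecreasing in $p$. For finite $p$, define the increasing function
\[
u(x)=x^p/p\quad(p\ne0),\qquad u(x)=\ln x\quad(p=0),
\]
so that $\sum_i u(x_i)=n\,u(\M_p(x_1,\ldots,x_n))$. We treat powers and logarithms as exactly computable.

We assume that $n\ge2$ and $\OPT_p>0$. For $p\le0$, the latter holds if and only if the agents can be matched to goods of positive value, which is easy to test. We also add $n$ worthless goods, so that some optimal allocation has no empty bundle.

We use three known results.

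\begin{proposition}[\cite{BDO}]\label{prop:budget}
Given a subadditive valuation $v$, nonnegative prices, and a budget, one can find a set within the budget that has at least a third of the maximum value of such a set, in polynomial time with demand queries.
\end{proposition}

\begin{proposition}[\cite{ST,BD}]\label{prop:ST}
A fractional allocation among additive agents can be rounded in polynomial time so that each agent loses at most her largest value for a single good.
\end{proposition}

\begin{proposition}[\cite{Schechtman}; see also \cite{DLRV}]\label{prop:tail}
Let $v$ be a subadditive valuation with $v(g)\le\delta$ for all goods $g$, and let $U$ be a random set that includes the goods independently. For every $a>0$ and every integer $j\ge0$,
\[
\Pr[v(U)\ge3a+j\delta]\cdot\Pr[v(U)\le a]^2\le2^{-j}.
\]
\end{proposition}

We also need a form of Feige's rounding~\cite{Feige}. We include a short proof, which uses the mirroring viewpoint of~\cite{CC,MNP}.

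\begin{proposition}\label{prop:Feige}
Consider $N$ players with subadditive valuations $v_j$ and explicitly listed weights $y_{j,S}\ge0$. Suppose that $\sum_Sy_{j,S}\le1$ for each player $j$ and $\sum_j\sum_{S\ni g}y_{j,S}\le1$ for each good $g$. In expected polynomial time, one can sample sets $S_j$ and pairwise disjoint subsets $T_j\subseteq S_j$ such that, for all $j$ and $S$,
\[
\Pr\left[S_j=S\text{ and }v_j(T_j)\ge v_j(S)/2\right]\ge y_{j,S}/4.
\]
\end{proposition}
\begin{proof}
Take an infinite rooted tree in which every node has one child for each player. Independently label each edge leading to a $j$th child: it gets the set $S$ with probability $y_{j,S}/2$, and the empty set with the remaining probability. Let $h_g(\nu)$ be the length of the longest downward path from node $\nu$ whose labels all contain $g$. The expected number of such paths of length $\ell$ is at most $2^{-\ell}$. Hence these lengths are almost surely finite, and exploring all such paths from the root, for all $g$, visits at most $2m$ nodes in expectation.

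Let $\nu_j$ be the $j$th child of the root, and let $S_j$ be the label of its edge. Put $g\in S_j$ in $T_j$ if $h_g(\nu_j)>h_g(\nu_{j'})$ for all $j'\neq j$ with $g\in S_{j'}$. These sets are disjoint. Fix $j$, and let $H_g$ be the value of $h_g$ at the root after the $j$th edge and its subtree are replaced by an independent copy. Then $T_j\supseteq\{g\in S_j:h_g(\nu_j)\ge H_g\}$. The vectors $h(\nu_j)$ and $H$ are independent, identically distributed, and independent of $S_j$. So, given $S_j$, the last set has the same distribution as $\{g\in S_j:H_g\ge h_g(\nu_j)\}$. These two sets cover $S_j$, and hence one of them has value at least $v_j(S_j)/2$. Each of them therefore does so with probability at least $1/2$.
\end{proof}

\section{Maximizing $p$-Mean Welfare}

Fix a finite $p\le1$ and a parameter $\alpha\ge9$. A \emph{column} is a pair $(t,S)$ of one of the following two kinds.
\begin{itemize}
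\item A \emph{singleton column} has $S=\{g\}$ and worth $w_t(S)=\alpha\,v_t(g)$. When $p\le0$, we require $v_t(g)>0$.
\item A \emph{bundle column} has $|S|\ge2$ and $v_t(g)<v_t(S)/\alpha$ for all $g\in S$. Its worth is $w_t(S)=v_t(S)$.
\end{itemize}
Every set $S$ with $v_t(S)>0$ contains a column of worth at least $v_t(S)$: either $(t,S)$ is a bundle column, or we take the most valuable good in $S$. We call this column the \emph{representative} of $(t,S)$. A family $\C$ of columns is \emph{closed} if every bundle column $(t,S)\in\C$ can be partitioned into two sets, each of value at least $\frac49v_t(S)$, whose representatives are in $\C$.

For a family $\C$, consider the following program $\LP(\C)$ and its dual.
\[
\begin{array}{rl@{\qquad\quad}rl}
\max&\displaystyle\sum_{(t,S)\in\C}y_{t,S}\,u(w_t(S))&\min&\displaystyle\sum_tn_t\theta_t+\pi([m])\\[4mm]
\text{s.t.}&\sum_Sy_{t,S}=n_t\quad\forall t&\text{s.t.}&\theta_t+\pi(S)\ge u(w_t(S))\quad\forall(t,S)\in\C\\[1mm]
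&\sum_t\sum_{S\ni g}y_{t,S}\le1\quad\forall g&&\pi\ge0\\[1mm]
&y\ge0
\end{array}
\]
Define $\M_p(y)$ by setting $n\,u(\M_p(y))$ equal to the objective value of $y$. The next lemma is a standard use of the ellipsoid method and is proved in Appendix~\ref{app:LP}.

\begin{lemma}\label{lem:LP}
In polynomial time, one can compute a closed family $\C$, a basic optimal solution $y$ of $\LP(\C)$, and an optimal dual solution $(\theta,\pi)$, such that $\M_p(y)\ge\OPT_p/3.63$.
\end{lemma}

Given $y$, let $\B_t$ be the collection of sets $S$ such that $(t,S)$ is a bundle column with $y_{t,S}>0$. Write
\[
x_{t,g}=y_{t,\{g\}},\qquad x_g=\sum_tx_{t,g},\qquad r_t=\sum_{S\in\B_t}y_{t,S},\qquad z_g=\sum_t\sum_{S\in\B_t:\,g\in S}y_{t,S}.
\]
Thus $\sum_gx_{t,g}+r_t=n_t$ and $x_g+z_g\le1$. For any vector $c$, we have $\langle c,z\rangle=\sum_t\sum_{S\in\B_t}y_{t,S}\,c(S)$.

\begin{definition}
A \emph{rounding} of $y$ is a collection of disjoint sets $A_1,\ldots,A_n$ in which each agent $i$, of type $t$, is designated as one of the following:
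\begin{itemize}
\item \emph{matched}, in which case $A_i=\{g\}$ for a good $g$ with $x_{t,g}>0$;
\item \emph{served}, in which case $v_t(A_i)\ge v_t(S)/\alpha$ for some $S\in\B_t$.
\end{itemize}
Its \emph{waste} is the total price $\pi$ of the goods not held by matched agents. A rounding is \emph{frugal} if its waste is at most $\frac32\langle\pi,z\rangle$.
\end{definition}

Algorithm~\ref{alg} finds a frugal rounding using one of two subroutines, which are described in Sections~\ref{sec:few} and~\ref{sec:many}.

\begin{algorithm}[ht]
\caption{\textsc{Alg}}\label{alg}
\textbf{Input:} An instance with $k$ types, oracle access to the valuations, and $p\in[-\infty,1]$.\\
\textbf{Output:} An allocation $\A$.
\begin{algorithmic}[1]
\STATE If $p>1/4$, return the allocation constructed in Section~\ref{sec:largep}.
\STATE Replace $p$ by $\max\{p,-\log_{1.1}n\}$.
\IF{$400k\le1500\sqrt n$}
\STATE Set $\alpha=400k$, compute $(y,\theta,\pi)$ by Lemma~\ref{lem:LP}, and return the output of \textsc{AlgFew}.
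\ELSE
\STATE Regard each agent as a type of her own.
\STATE Set $\alpha=1500\sqrt n$, compute $(y,\theta,\pi)$ by Lemma~\ref{lem:LP}, and return the output of \textsc{AlgMany}.
\ENDIF
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main Result]\label{thm:main}
There is an absolute constant $C$ with the following property. Given $p\in[-\infty,1]$ and an instance with $n$ agents and $k$ types of subadditive valuations, \textsc{Alg} runs in expected polynomial time in the demand oracle model and returns an allocation $\A$ with
\[
\M_p(\A)\ge\frac{\OPT_p}{C\min\{k,\sqrt n\}}.
\]
\end{theorem}

The matching lower bound holds even for XOS valuations, which are pointwise maxima of nonnegative additive functions. It is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $k\ge3$, $p\in[-\infty,0)$, and $\varepsilon\in(0,1)$, and let $m$ be a positive multiple of $(k-1)^2\lceil2/\varepsilon\rceil$. Suppose that a randomized algorithm makes at most $Q$ value and demand queries. Suppose also that, with probability at least $1/2$, it finds a $(1-\varepsilon)(k-1)$-approximation to $\OPT_p$ on every XOS instance with $k$ types, $m$ goods, and between $m/2$ and $m$ agents. Then
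\[
Q+1\ge\tfrac12\exp\left(\frac{\varepsilon^2m}{27k^2}\right).
\]
\end{theorem}

\section{Structural Lemma}

Let the \emph{singleton graph} be the bipartite graph on types and goods with an edge $tg$ whenever $x_{t,g}>0$.

\begin{lemma}\label{lem:structure}
The solutions given by Lemma~\ref{lem:LP} have the following properties.
\begin{enumerate}
\item[(i)] The singleton graph is a forest, and at most $k-1$ goods have more than one neighbor in it.
\item[(ii)] $\sum_g\pi_g(1-x_g)=\langle\pi,z\rangle$.
\item[(iii)] Every $S\in\B_t$ satisfies $\pi(S)\le2\left(u(v_t(S))-u(\frac49v_t(S))\right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), the alternating sum of the constraint-matrix columns along a cycle is zero. This is impossible in the support of a basic solution. If $\sigma$ goods have at least two neighbors, then these goods and the $k$ types span a forest with at least $2\sigma$ edges. Hence $2\sigma\le k+\sigma-1$.

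For (ii), complementary slackness gives $x_g+z_g=1$ whenever $\pi_g>0$.

For (iii), complementary slackness gives $\theta_t+\pi(S)=u(v_t(S))$. Since $\C$ is closed, $S$ splits into two parts of value at least $\frac49v_t(S)$ whose representatives are in $\C$. The dual constraint for the representative of the cheaper part gives $\theta_t+\pi(S)/2\ge u(\frac49v_t(S))$. Subtracting proves the claim.
\end{proof}

Call a good \emph{shared} if it has at least two neighbors in the singleton graph, and \emph{private} to $t$ if its only neighbor is $t$. Let $G_t$ be the set of goods private to $t$.

\section{Approximation Guarantee for \textsc{AlgFew}}\label{sec:few}

\begin{lemma}\label{lem:few}
If $\alpha=400k$, then a frugal rounding of $y$ can be found in expected polynomial time.
\end{lemma}

The subroutine \textsc{AlgFew} is the three-step construction that proves this lemma.

\subsection{A Single Budget}

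Let $a_t=\sum_{g\in G_t}x_{t,g}$ and $s_t=|G_t|-\lceil a_t\rceil$. We will match at most $\lceil a_t\rceil$ agents to goods in $G_t$, so any $s_t$ of these goods can be spared. Define the \emph{cost} of a good by
\[
c_g=\frac{4\pi_g}{\langle\pi,z\rangle}+\begin{cases}1/(s_t+1)&\text{if }g\in G_t\text{ for some }t,\\0&\text{otherwise.}\end{cases}
\]
If $\langle\pi,z\rangle=0$, we omit the first term. In that case every good with $z_g>0$ has price zero. For a set $X$ of goods with $z_g>0$, the definition gives
\begin{equation}\label{eq:budget}
c(X)<1\quad\Longrightarrow\quad|X\cap G_t|\le s_t\text{ for all }t,\ \text{ and }\ \pi(X)\le\tfrac14\langle\pi,z\rangle.
\end{equation}
Since $z(G_t)\le|G_t|-a_t<s_t+1$, we have $\langle c,z\rangle<k+4\le5k$. For $r_t>0$, let $\kappa_t=\frac1{r_t}\sum_{S\in\B_t}y_{t,S}\,c(S)$ be the average cost of a bundle of type $t$. For $r_t=0$, let $\kappa_t=0$. Then
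\begin{equation}\label{eq:totalcost}
\sum_tr_t\kappa_t=\langle c,z\rangle<5k.
\end{equation}

\subsection{A Moving Knife Among the Types}

A \emph{cheap piece} for type $t$ is a subset $P$ of some $S\in\B_t$ that contains no shared good and satisfies $v_t(P)\ge v_t(S)/\alpha$ and $c(P)\le16\kappa_t/\alpha$. Let $N_t=\lceil r_t\rceil$.

\begin{claim}\label{claim:knife}
In expected polynomial time, one can find $N_t$ cheap pieces for every type $t$, all pairwise disjoint.
\end{claim}
\begin{proof}
We first treat each type $t$ with $r_t>0$ separately. By Markov's inequality, the sets $S\in\B_t$ with $c(S)\le2\kappa_t$ have total weight at least $r_t/2$. Keep only these sets and delete the shared goods from them. By Lemma~\ref{lem:structure}(i), each set retains at least a $1-k/\alpha\ge0.99$ fraction of its value.

If $r_t\le1$, select any one of these sets. Otherwise, apply Proposition~\ref{prop:Feige} to $N_t$ players with valuation $v_t$, giving each player weight $y_{t,S}/N_t$ on what remains of $S$. Since $N_t<2r_t$, each player obtains half the value of one of these sets with probability at least $1/16$. The number of successful players is at most $N_t$, so it is at least $N_t/20$ with probability at least $1/80$. We repeat until this happens. In both cases we obtain between $N_t/20$ and $N_t$ disjoint sets $T_{t,j}$, each contained in some $S_{t,j}\in\B_t$, with
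\[
v_t(T_{t,j})\ge0.49\,v_t(S_{t,j})\qquad\text{and}\qquad c(T_{t,j})\le2\kappa_t.
\]
Sets of different types may overlap. Define the \emph{score} of $P\subseteq T_{t,j}$ to be
\[
\frac{v_t(P)}{v_t(S_{t,j})}-\frac{c(P)}{8\kappa_t},
\]
where the second term is zero if $\kappa_t=0$. The score is subadditive over disjoint unions. Each $T_{t,j}$ has score at least $0.24$, so the sets of type $t$ have total score at least $0.012N_t$.

Now scan the goods in any order, with all the types that have $r_t>0$ initially active. An active type keeps one open piece, initially empty, for each of its sets $T_{t,j}$. When a good of $T_{t,j}$ is scanned, it is added to the corresponding open piece. As soon as the value of this piece reaches $v_t(S_{t,j})/\alpha$, the piece is closed and a new empty one is opened. The closed piece is \emph{kept} if its score is positive and is rejected otherwise. Its value is below $2v_t(S_{t,j})/\alpha$, because $(t,S_{t,j})$ is a bundle column. So a kept piece is cheap and has score below $2/\alpha$.

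A phase ends as soon as some active type $t$ has $N_t$ kept pieces. One such type takes its kept pieces and becomes inactive. All the other active types discard their kept and open pieces, and the next phase starts at the next good. The pieces that are taken are pairwise disjoint.

Suppose that type $t$ is still active when the goods run out. There have been at most $k$ phases, counting the unfinished one. In each phase, the scanned parts of the sets $T_{t,j}$ were divided into at most $N_t$ kept pieces, some rejected pieces, and at most $N_t$ open pieces. The open pieces have score below $1/\alpha$ each. By subadditivity, the sets of type $t$ have total score at most $3kN_t/\alpha=0.0075N_t$, which is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:few}}

Consider the polytope with a variable $\widehat x_{t,g}\ge0$ for each edge of the singleton graph, a variable $R_t\in[0,N_t]$ for each type, and the constraints
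\[
\sum_g\widehat x_{t,g}+R_t=n_t,\qquad\sum_{g\in G_t}\widehat x_{t,g}\le\lceil a_t\rceil,\qquad\sum_t\widehat x_{t,g}\le1.
\]
This is a flow polytope with integer bounds, and it contains $(x,r)$. Hence we can efficiently write $(x,r)$ as the mean of a distribution on polynomially many integral points. Each such point matches all but $R_t$ of the agents of type $t$ to distinct goods.

By Lemma~\ref{lem:structure}(ii), the expected price of the unmatched goods is $\langle\pi,z\rangle$. By~\eqref{eq:totalcost}, the expectation of $\sum_tR_t\kappa_t$ is $\langle c,z\rangle$. A nonnegative random variable exceeds $\lambda$ times its mean with probability strictly less than $1/\lambda$. Since $\frac45+\frac15=1$, one of the integral points satisfies both
\[
\pi(\text{unmatched goods})\le\tfrac54\langle\pi,z\rangle\qquad\text{and}\qquad\sum_tR_t\kappa_t\le5\langle c,z\rangle<25k.
\]
Choose such a point. Serve the $R_t\le N_t$ unmatched agents of type $t$ with pieces from Claim~\ref{claim:knife}, and let $X$ be the union of the pieces used. Then $c(X)<16\cdot25k/\alpha=1$, so~\eqref{eq:budget} applies.

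Some matched goods may lie in $X$. All of them are private, since $X$ has no shared goods. By~\eqref{eq:budget}, $|G_t\setminus X|\ge\lceil a_t\rceil$, which is at least the number of agents matched into $G_t$. So we can move each agent matched into $G_t\cap X$ to an unmatched good of $G_t\setminus X$. The result is a rounding with waste at most $\frac54\langle\pi,z\rangle+\pi(X)\le\frac32\langle\pi,z\rangle$. \qed

\section{Approximation Guarantee for \textsc{AlgMany}}\label{sec:many}

In this section every agent is a type of her own, so we index columns by agents.

\begin{lemma}\label{lem:many}
If $\alpha=1500\sqrt n$, then a frugal rounding of $y$ can be found in expected polynomial time.
\end{lemma}

We describe a random trial, which \textsc{AlgMany} repeats until it succeeds. The trial follows the max-min algorithm of Chen et al.~\cite{CFHLZ}. It consists of a random matching, equal sharing of the unmatched goods in a small core, and a random coloring of the goods outside the core. We give a full analysis, since we need every good to be matched with exactly its LP probability.

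\subsection{The Random Matching}

We first shrink the support of $x$. While an agent $i$ has two private goods with $0<x_{i,g}<1/2$, shift weight between them by a random amount of mean zero, so that one of the two weights reaches $0$ or $1/2$ and both stay in $[0,1/2]$. Call the result $x'$. Then $\E[x']=x$, and the numbers $r_i$ are unchanged. Let $f_g=1-\sum_ix'_{i,g}$, and define the \emph{core} $K=\{g:f_g<1\}$. The core contains at most $n-1$ shared goods and at most three private goods per agent. A good whose weight was changed has $f_g\ge1/2$, and any other good has $f_g\ge z_g$. Hence
\begin{equation}\label{eq:core}
|K|\le4n\qquad\text{and}\qquad z_g\le2f_g\ \text{ for all }g.
\end{equation}
Until Section~\ref{sec:manyproof}, we condition on $x'$.

Round $x'$ to a matching by dependent rounding~\cite{GKPS}. That is, repeatedly take a maximal path of fractional edges in the forest, and alternately add and subtract along it a random amount of mean zero, so that some edge becomes integral and all edges stay in $[0,1]$. Let $R_i$ and $F_g$ indicate that agent $i$ and good $g$ are unmatched. Then $\E[R_i]=r_i$ and $\E[F_g]=f_g$. Moreover, for $i\ne j$ and any $\gamma\in[0,1]^m$,
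\begin{equation}\label{eq:correlation}
\E[R_iR_j]\le r_ir_j,\qquad\E\Big[R_i\prod_g(1-\gamma_gF_g)\Big]\le r_i\prod_g(1-\gamma_gf_g).
\end{equation}
To see this (cf.~\cite{SS}), evaluate the products at the current fractional matching. A step changes the total weight only at the two ends of the path. These two totals move in opposite directions if the ends are on the same side of the graph, and in the same direction otherwise. So whenever two factors of one of the products change, they change in opposite directions, each with mean zero. Both products are therefore supermartingales.

Each unmatched agent $i$ now independently \emph{draws} a set $S\in\B_i$ with probability $y_{i,S}/r_i$. Overall, $i$ draws $S$ with probability $y_{i,S}$. Call $(i,S)$ \emph{inner} if $v_i(S\cap K)\ge v_i(S)/2$, and \emph{outer} otherwise. When discussing a pair $(i,S)$, we use the normalized valuation $v(T)=v_i(T\cap S)/v_i(S)$. Every good has normalized value below $1/\alpha$, and any set of normalized value at least $1/\alpha$ serves $i$.

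\subsection{Inner Bundles}

\begin{claim}\label{claim:inner}
With probability at least $0.99$, we can efficiently serve all the agents who draw inner bundles, using unmatched goods of $K$.
\end{claim}
\begin{proof}
For an inner pair $(i,S)$, let $Q_{i,S}=\sum_{g\in S\cap K}1/f_g$. By~\eqref{eq:core}, this is finite and
\begin{equation}\label{eq:Q}
\sum_{(i,S)\text{ inner}}y_{i,S}\,Q_{i,S}\le\sum_{g\in K:\,z_g>0}\frac{z_g}{f_g}\le8n.
\end{equation}
Fix such a pair and write $Q=Q_{i,S}$. Price each $g\in S\cap K$ at $a_g=1/(4Qf_g)$, and let $D\subseteq S\cap K$ maximize $v(D)-a(D)$. The prices sum to $1/4$, so $v(D)\ge1/4$ and hence $|D|\ge\alpha/4$. For $T\subseteq D$, subadditivity and the choice of $D$ give
\begin{equation}\label{eq:support}
v(T)\ge v(D)-v(D\setminus T)\ge a(T).
\end{equation}
In particular, $a_g<1/\alpha$ for all $g\in D$. Let $\mu=\sum_{g\in D}a_gf_g=|D|/(4Q)$, so that $\alpha\mu\ge\alpha^2/(16Q)$.

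Divide each unmatched good of $K$ equally among the agents whose drawn sets contain it. Condition on $i$ drawing $S$, and let $L_g$ be the number of other agents whose drawn sets contain $g$. Put $Y=\sum_{g\in D}a_gF_g$ and $Z=\sum_{g\in D}a_gL_g$. By the Cauchy--Schwarz inequality, the $a$-value of $i$'s fractional share of $D$ is
\[
\sum_{g\in D}\frac{a_gF_g}{1+L_g}\ge\frac{Y^2}{Y+Z}.
\]
This is at least $2/\alpha$ provided that $\alpha\mu\ge8$, $Y\ge\mu/2$, and $Z\le\alpha\mu^2/16$.

Apply the second inequality in~\eqref{eq:correlation} with $\gamma_g=1-e^{-\lambda a_g}$ on $D$ and $\gamma_g=0$ elsewhere, where $\lambda>0$. It shows that the conditional expectation of $e^{-\lambda Y}$ is at most what it would be for independent indicators with means $f_g$. The Chernoff bound therefore gives $\Pr[Y<\mu/2]\le e^{-\alpha\mu/8}\le8/(\alpha\mu)$. By the first inequality in~\eqref{eq:correlation}, the conditional expectation of $L_g$ is at most $z_g\le2f_g$. Hence $\E[Z]\le2\mu$ and $\Pr[Z>\alpha\mu^2/16]\le32/(\alpha\mu)$.

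So the share has $a$-value below $2/\alpha$ with conditional probability at most $40/(\alpha\mu)\le640Q/\alpha^2$. This bound holds trivially when $\alpha\mu<8$. By~\eqref{eq:Q}, the probability that this happens to any agent is at most $5120n/\alpha^2<0.01$. If it happens to no agent, Proposition~\ref{prop:ST} gives each of them a subset of her set $D$ with $a$-value at least $1/\alpha$. By~\eqref{eq:support}, this subset serves her.
\end{proof}

\subsection{Outer Bundles}

\begin{claim}\label{claim:outer}
With probability at least $0.9$, we can efficiently serve all the agents who draw outer bundles, using goods outside $K$.
\end{claim}
\begin{proof}
Let $\rho_i$ be the total weight of the outer pairs of agent $i$, and let $d=\lceil\sqrt n\rceil$. Independently of the matching and the draws, perform $d$ independent runs of Proposition~\ref{prop:Feige}, with weight $y_{i,S}$ on $S\setminus K$ for each outer pair $(i,S)$. Call a run \emph{good} for $i$ if it gives her a set of normalized value at least $1/4$ with respect to one of her outer pairs. Each run is good for $i$ with probability at least $\rho_i/4$.

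Color the goods outside $K$ independently. A good gets color $0$ with probability $1/2$, and each of the colors $1,\ldots,d$ with probability $1/(2d)$. From her set in run $\ell$, an agent retains the goods of color $\ell$. All the retained sets are disjoint.

Condition on the runs, and let $U$ be the set that $i$ retains from a good run. It is distributed as one class of a uniformly random partition into $2d$ classes, so $\E[v(U)]\ge1/(8d)$. If $\Pr[v(U)\le1/\alpha]\ge1/2$, then Proposition~\ref{prop:tail}, with $a=\delta=1/\alpha$, would give
\[
\E[v(U)]\le\frac3\alpha+\frac1\alpha\sum_{j\ge0}\min\{1,4\cdot2^{-j}\}=\frac7\alpha<\frac1{8d}.
\]
Thus $U$ serves $i$ with probability at least $1/2$. The color indicators are negatively associated~\cite{DR}, and failure in run $\ell$ is a decreasing function of the indicators of color $\ell$. So $j$ good runs all fail with probability at most $2^{-j}$. Averaging over the runs, agent $i$ remains unserved with probability at most $(1-\rho_i/8)^d$.

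The expected number of agents who draw an outer bundle and remain unserved is therefore at most $\sum_i\rho_ie^{-\rho_id/8}\le8n/(ed)\le3\sqrt n$. With probability at least $11/12$, there are at most $36\sqrt n$ of them.

We serve these agents with the set $U_0$ of goods of color $0$. For an outer pair, $v(S\setminus K)\ge1/2$, so $\Pr[v(U_0)\ge1/4]\ge1/2$ by symmetry. Proposition~\ref{prop:tail}, with $a=1/20$, $\delta=1/\alpha$, and $j=\lfloor\alpha/10\rfloor$, gives $\Pr[v(U_0)\le1/20]\le2^{-74\sqrt n}$. So, with probability at least $0.99$, we have $v(U_0)>1/20$ for every outer pair that is drawn.

Suppose that both of these events occur. Add the goods of $U_0$ to a bag one at a time. Whenever the bag has normalized value at least $1/\alpha$ for a waiting agent, give it to one such agent and start a new bag. Every bag has normalized value below $2/\alpha$ for each waiting agent. An agent who is never served would see at most $36\sqrt n$ bags, including the unfinished one. She would then have $v(U_0)\le72\sqrt n/\alpha<1/20$, which is a contradiction. The total failure probability is at most $1/12+0.01<0.1$.
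\end{proof}

\subsection{Proof of Lemma~\ref{lem:many}}\label{sec:manyproof}

By Claims~\ref{claim:inner} and~\ref{claim:outer}, the trial produces a rounding with probability at least $0.89$. Averaging over $x'$, each good $g$ is unmatched with probability $1-x_g$. By Lemma~\ref{lem:structure}(ii), the expected price of the unmatched goods is $\langle\pi,z\rangle$, so this price exceeds $\frac32\langle\pi,z\rangle$ with probability at most $2/3$. The trial therefore yields a frugal rounding with probability at least $1/5$, and success can be checked efficiently. \qed

\section{Combination Lemma}

A rounding promises a served agent only a fraction of her \emph{least} valuable bundle in the LP solution. It also places no direct restriction on which agents are matched. The next lemma shows that the bound on the waste nevertheless controls the welfare.

\begin{lemma}\label{lem:combination}
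Let $p\in(-\infty,1/4]$. Every frugal rounding $\A$ of $y$ satisfies $\M_p(\A)\ge\M_p(y)/(25\alpha)$.
\end{lemma}
\begin{proof}
We use complementary slackness. If agent $i$ of type $t$ is matched to $g$, then $u(\alpha v_i(A_i))=\theta_t+\pi_g$. If she is served with respect to $S\in\B_t$, then $u(\alpha v_i(A_i))\ge u(v_t(S))=\theta_t+\pi(S)\ge\theta_t$. Sum over the agents, and apply frugality, strong duality, and Lemma~\ref{lem:structure}(iii) in turn:
\begin{align}
\sum_iu(\alpha v_i(A_i))&\ge\sum_tn_t\theta_t+\pi([m])-\tfrac32\langle\pi,z\rangle\nonumber\\
&=\sum_{(t,S)\in\C}y_{t,S}\,u(w_t(S))-\tfrac32\sum_t\sum_{S\in\B_t}y_{t,S}\,\pi(S)\nonumber\\
&\ge\sum_{t,g:\,x_{t,g}>0}x_{t,g}\,u(\alpha v_t(g))+\sum_t\sum_{S\in\B_t}y_{t,S}\left(3u\left(\tfrac49v_t(S)\right)-2u(v_t(S))\right).\label{eq:combine}
\end{align}
Generalized means are nondecreasing in $p$, so
\[
\M_p\left(1,1,\tfrac1{25}\right)\le\M_{1/4}\left(1,1,\tfrac1{25}\right)=\left(\frac{2+1/\sqrt5}3\right)^4<0.443<\frac49.
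\]
By homogeneity, this says that $3u(\frac49b)-2u(b)\ge u(b/25)$ for every $b>0$. Hence~\eqref{eq:combine} is at least
\[
\sum_{(t,S)\in\C}y_{t,S}\,u(w_t(S)/25)=n\,u(\M_p(y)/25).
\]
Since $\sum_iu(\alpha v_i(A_i))=n\,u(\alpha\M_p(\A))$ and $u$ is increasing, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} for $p\in[-\infty,1/4]$}

The algorithm uses $\alpha=\min\{400k,1500\sqrt n\}$ and the exponent $q=\max\{p,-\log_{1.1}n\}$. By Lemma~\ref{lem:few} or Lemma~\ref{lem:many}, it finds a frugal rounding $\A$ in expected polynomial time. Lemmas~\ref{lem:LP} and~\ref{lem:combination} give
\[
\M_q(\A)\ge\frac{\OPT_q}{3.63\cdot25\,\alpha}.
\]
If $q\neq p$, then $\OPT_q\ge\OPT_p$ and $\M_p(\A)\ge\M_{-\infty}(\A)\ge n^{1/q}\,\M_q(\A)=\M_q(\A)/1.1$. In either case, $\M_p(\A)\ge\OPT_p/(100\alpha)$. \qed

\section{Proof of Theorem~\ref{thm:main} for $p\in(1/4,1]$}\label{sec:largep}

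In this range we can afford to leave some agents with nothing, and direct rounding gives a constant ratio. Regard each agent as a type of her own, compute $y$ by Lemma~\ref{lem:LP} with $\alpha=9$, and apply Proposition~\ref{prop:Feige} to $y$. Let $W=\sum_iv_i(T_i)^p$. Every column has $v_i(S)\ge w_i(S)/9$, so
\[
\E[W]\ge W_0,\qquad\text{where }W_0=\frac n4\left(\frac{\M_p(y)}{18}\right)^p.
\]
On the other hand, we always have $W\le n\,\OPT_p^p\le n\,(4\M_p(y))^p\le288W_0$. Thus $W\ge W_0/2$ with probability at least $1/576$, and we repeat until this happens. The resulting allocation has $p$-mean welfare at least $8^{-1/p}\,\M_p(y)/18\ge\OPT_p/(72\cdot8^4)$. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Conclusion and Future Work}

Under subadditive valuations and demand queries, the approximation ratio for $p$-mean welfare with $p<0$ grows linearly in the number of distinct valuations, until it levels off at about $\sqrt n$. Up to constant factors, this holds for every negative $p$, including the egalitarian limit.

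Several questions remain. Our upper bound for $k$ types is $40000k$ when $p<0$, while the lower bound is $k-1$, and the right constant is open. Our bounds for arbitrary valuations differ by a factor of $O(\sqrt{\log n})$. Finally, the hard instance uses an XOS valuation that is not submodular. It would be interesting to determine the dependence on $k$ for submodular valuations.

\appendix

\section{Proof of Lemma~\ref{lem:LP}}\label{app:LP}

For a target $Z>0$, run the ellipsoid method on the system that consists of $\pi\ge0$, the inequality
\begin{equation}\label{eq:target}
\sum_tn_t\theta_t+\pi([m])\le n\,u(Z),
\end{equation}
and the dual constraints of all the columns.

We separate a point $(\theta,\pi)$ as follows. First check $\pi\ge0$, inequality~\eqref{eq:target}, and all the singleton constraints. Then consider each type $t$ and each number $W=1.1^j\,v_t(g)$, where $v_t(g)>0$ and $0\le j\le\log_{1.1}m$ is an integer. If $u(W)-\theta_t\ge0$, apply Proposition~\ref{prop:budget} to $v_t$ with prices $\pi$ and this budget. If the returned set $S$ has $v_t(S)>W$, then the constraint of its representative is violated, and we report it. If no violation is found, we \emph{accept} and stop.

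Suppose that we accept. We claim that every nonempty set $S$ satisfies
\begin{equation}\label{eq:weak}
\theta_t+\pi(S)\ge u(v_t(S)/3.3).
\end{equation}
Let $g$ be the most valuable good in $S$. If $v_t(S)\le3v_t(g)$, then~\eqref{eq:weak} follows from the singleton constraint of $g$, unless $p\le0$ and $v_t(S)=0$, in which case it is trivial. Otherwise, let $W=1.1^j\,v_t(g)$ be the largest number of this form with $3W<v_t(S)$. This number was considered, because $v_t(S)\le m\,v_t(g)$. If $S$ were within the budget $u(W)-\theta_t$, we would have found a set of value greater than $W$. Hence $\theta_t+\pi(S)>u(W)\ge u(v_t(S)/3.3)$. Summing~\eqref{eq:weak} over an optimal allocation and using~\eqref{eq:target} gives $Z\ge\OPT_p/3.3$.

If we never accept, then the ellipsoid method proves the system infeasible using polynomially many columns. Let $\C$ consist of these columns and all the singleton columns. Then $\LP(\C)$ is feasible, and by duality its optimum exceeds $n\,u(Z)$.

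A maximum matching of agents to positively valued goods gives a positive lower bound on $\OPT_p$, and $\max_tv_t([m])$ is an upper bound. Binary search over the powers of $1.1$ therefore finds a target $Z$ that is not accepted and satisfies $1.1Z\ge\OPT_p/3.3$. Take the corresponding family $\C$.

It remains to close $\C$. For a bundle column $(t,S)$, order the goods of $S$ and take the shortest prefix of value at least $\frac49v_t(S)$. Since $\alpha\ge9$, this prefix has value below $\frac59v_t(S)$, so the rest of $S$ has value above $\frac49v_t(S)$. Add the representatives of both parts to $\C$, and recurse on those that are bundle columns. This adds fewer than $2m$ columns for each original column, and it cannot decrease the optimum. Solving the resulting explicit LP gives $y$ and $(\theta,\pi)$, with $\M_p(y)\ge Z\ge\OPT_p/3.63$. \qed

\section{Query Lower Bound: Proof of Theorem~\ref{thm:lower}}\label{app:lower}

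Let $h=k-1$ and $b=\lceil2/\varepsilon\rceil$. Write $m=h^2bs$ for an integer $s$, and let $\ell=bs$ and $\eta=b/(b+2)>1-\varepsilon$. Partition the goods into $h$ \emph{rows} $X_1,\ldots,X_h$ of $h\ell$ goods each. For each $t\le h$ there are $(h-1)\ell$ agents of type $t$. They have value $H$ for any set that meets $X_t$ and value zero for any other set, where $H$ is a large number chosen below. The last type consists of one \emph{special} agent. The number of agents is $h(h-1)\ell+1$, which lies between $m/2$ and $m$.

Form a hidden set $T$ by choosing $\ell$ goods uniformly at random from each row, independently across the rows. Define the XOS valuations
\[
v_0(S)=\max\Big\{\max_t|S\cap X_t|,\ b\min\{|S|,s\}\Big\},\qquad v_T(S)=\max\big\{v_0(S),\ \eta\,|S\cap T|\big\}.
\]
The special agent has valuation $v_T$. Fix a demand oracle for $v_0$. Let the oracle for $v_T$ return the same set whenever that set is optimal for $v_T$.

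\begin{claim}\label{claim:query}
Any fixed value or demand query has different answers under $v_0$ and $v_T$ with probability at most $e^{-s/(3b)}$.
\end{claim}
\begin{proof}
For $a\in\mathbb R_+^m$, let $P(a)$ be the larger of $\max_ta(X_t)$ and $b$ times the sum of the $s$ largest entries of $a$. We first show that
\begin{equation}\label{eq:hidden}
\Pr[\eta\,a(T)>P(a)]\le e^{-s/(3b)}.
\end{equation}
We may assume that $P=P(a)>0$. The $s$ largest entries contribute at most $P/b$ to $a(T)$. Every other entry is at most $P/(bs)$. Each good lies in $T$ with probability $1/h$, so these other entries contribute at most $a([m])/h\le P$ in expectation. The Chernoff bound holds for sampling without replacement, and it shows that they contribute more than $(1+1/b)P$ with probability at most $\exp(-bs/(3b^2))$. Otherwise $a(T)\le(1+2/b)P=P/\eta$, which proves~\eqref{eq:hidden}.

For a value query $S$, apply~\eqref{eq:hidden} to the indicator vector $a$ of $S$, for which $P(a)=v_0(S)$.

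Now consider a demand query with prices $c$. Raising the negative prices to zero changes the maximum profit of every monotone valuation by the same amount. So, in comparing maximum profits, we may assume that $c\ge0$. Let $a_g=\max\{1-c_g,0\}$. Since $\max\{b-c_g,0\}\ge b\,a_g$, the maximum profit under $v_0$ is at least $P(a)$. The maximum profit under the additive function $\eta|S\cap T|$ is $\sum_{g\in T}\max\{\eta-c_g,0\}\le\eta\,a(T)$. Outside the event in~\eqref{eq:hidden}, the valuations $v_0$ and $v_T$ therefore have the same maximum profit. Since $v_T\ge v_0$, the set returned for $v_0$ is then also returned for $v_T$.
\end{proof}

Fix the algorithm's random choices and run it with $v_0$ as the special agent's valuation. This determines at most $Q$ queries and an output, all independent of $T$. Treat the special agent's bundle in the output as one more value query. By Claim~\ref{claim:query}, with probability at least $1-(Q+1)e^{-s/(3b)}$, none of these queries distinguishes $v_T$ from $v_0$. In that event, the algorithm returns the same allocation $\A$ on $v_T$, and the special agent values her bundle as she would under $v_0$.

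If some other agent has value zero in $\A$, then $\M_p(\A)=0$. Otherwise, the special agent holds at most $\ell$ goods of each row, and so her value is at most $\ell$. On the other hand, giving her $T$ leaves one good from the correct row for each of the other agents. Hence
\[
\M_p(\A)\le\M_p(\ell,H,\ldots,H)\qquad\text{and}\qquad\OPT_p\ge\M_p(\eta h\ell,H,\ldots,H).
\]
Since $p<0$, the ratio of these two means tends to $\eta h$ as $H\to\infty$. Choose $H$ so that the ratio exceeds $(1-\varepsilon)(k-1)$. Averaged over $T$ and over its random choices, the algorithm then succeeds with probability at most $(Q+1)e^{-s/(3b)}$. This probability is at least $1/2$ by assumption. Finally, $b\le3/\varepsilon$ gives
\[
\frac s{3b}=\frac m{3h^2b^2}\ge\frac{\varepsilon^2m}{27k^2},
\]
and the theorem follows. \qed

\end{document}
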